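\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{complete}}
\newtheorem*{mainB}{Corollary \ref{noformula}}
\newtheorem*{mainC}{Theorem \ref{fixedcodim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

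\title[Rank jumps are PSPACE-complete]{Rank jumps in $A$-Hypergeometric Systems are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deciding whether the holonomic rank of the $A$-hypergeometric system $H_A(\beta)$ exceeds the volume of $A$ is shown to be PSPACE-complete. So is deciding whether this happens for some $\beta$, that is, whether the toric ideal $I_A$ fails to be Cohen--Macaulay. Both results hold for $0/1$ matrices. Hence the rank has no signed counting formula unless $\mathrm{PP}=\mathrm{PSPACE}$. In every fixed codimension, on the other hand, an exceptional parameter can be constructed in polynomial time whenever one exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a $d\times n$ integer matrix of rank $d$, with columns $a_1,\dots,a_n$. We always assume that $A$ is \emph{pointed}: some linear form is positive on every column. We call $A$ \emph{homogeneous} if its first row is $\one=(1,\dots,1)$. The \emph{toric ideal} of $A$ is
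\[ I_A=\langle \partial^{u}-\partial^{v} : u,v\in\N^n,\ Au=Av\rangle\subset P=\C[\partial_1,\dots,\partial_n]. \]
It has codimension $c=n-d$, and $S_A=P/I_A$ is the semigroup ring of $\N A$. For $\beta\in\C^d$, the \emph{$A$-hypergeometric system} $H_A(\beta)$ is the left ideal of the Weyl algebra generated by $I_A$ and the operators
\[ \sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i,\qquad i=1,\dots,d. \]
Its \emph{rank} is the number of independent holomorphic solutions near a general point. Write $\vol(A)$ for the volume of the convex hull of $0,a_1,\dots,a_n$, normalized with respect to the lattice $\Z A$. Then $\rank(H_A(\beta))\geq\vol(A)$, with equality for generic $\beta$ \cite{GKZ,A,SST,MMW}. Sturmfels and Takayama \cite{ST} found the first case of strict inequality.

\begin{definition}
A parameter $\beta$ is \textbf{exceptional} if $\rank(H_A(\beta))>\vol(A)$. The set of exceptional parameters is denoted $\E(A)$.
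\end{definition}

Much work has gone into recognizing these parameters from the combinatorics of $A$. They were determined for monomial curves in \cite{CDD} and for simplicial cones in \cite{MM}. In codimension $2$, Peeva and Sturmfels \cite{PS} read the Cohen--Macaulay property off a Gale diagram, and Matusevich \cite{M} used that diagram to write down exceptional parameters whenever $I_A$ is not Cohen--Macaulay. The conjecture that such parameters exist in any codimension was proved by Matusevich, Miller and Walther, in the following precise form. We grade $P$ by $\deg\partial_j=a_j$ and put $\m=\langle\partial_1,\dots,\partial_n\rangle$.

\begin{theorem}[\cite{MMW}]\label{mmw}
The set $\E(A)$ is the Zariski closure of
\[ \{\gamma\in\Z A : H^i_\m(S_A)_\gamma\neq0 \text{ for some } i<d\}. \]
In particular, $\E(A)=\emptyset$ if and only if $S_A$ is Cohen--Macaulay.
\end{theorem}

Berkesch \cite{Be} later expressed the size of the jump through a spectral sequence built from the faces of the cone over $A$, and Okuyama \cite{O} has given a finite procedure based on series solutions. Neither these results nor Theorem \ref{mmw} give a criterion that can be checked as directly as the one in codimension $2$, or a formula for the rank like the sum of determinants that gives the volume.

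We show that, under standard assumptions of complexity theory, no such criterion or formula exists. Integers are always written in binary.

\begin{mainA}
The following problems about a homogeneous matrix $A$ are PSPACE-complete.
\begin{enumerate}
\item Given $A$ and $\beta\in\Q^d$, is $\rank(H_A(\beta))>\vol(A)$?
\item Given $A$, is $\E(A)$ empty? Equivalently, is $S_A$ Cohen--Macaulay?
\end{enumerate}
They remain PSPACE-complete when $A$ is a $0/1$ matrix and $\beta\in\Z A$.
\end{mainA}

A function lies in the class GapP \cite{FFK} if it is a sum of integers computable in polynomial time, indexed by the binary words of polynomial length. This covers, for instance, alternating sums of determinants over faces, simplices or lattice points of polynomial bit size. The volume lies in GapP.

\begin{mainB}
Unless $\mathrm{PP}=\mathrm{PSPACE}$, the function $(A,\beta)\mapsto\rank(H_A(\beta))$ is not in GapP. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the Cohen--Macaulay property of toric ideals nor its failure has certificates checkable in polynomial time.
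\end{mainB}

The difficulty in problem (2) disappears when the codimension is bounded, however large the dimension may be. The next result extends the construction of \cite{M} to every codimension.

\begin{mainC}
Fix $c$. There is a polynomial time algorithm that, given a homogeneous matrix $A$ with $n-d=c$, computes the depth of $S_A$, and returns an exceptional parameter $\beta\in\Z A$ if $\E(A)\neq\emptyset$.
\end{mainC}

Several of our ingredients have predecessors. Trung and Hoa \cite{TH} used a sublattice of index two to put the topology of a simplicial complex into the local cohomology of a semigroup ring. The main point here is to do this with polynomially many generators, and without creating any other local cohomology below the dimension. Configuration graphs of machines were used in \cite{Sch} to show that Betti numbers of varieties are PSPACE-hard, and in \cite{GKMP} for the connectivity of solution sets of Boolean formulas. Hardness results for the homology of concisely presented simplicial complexes appear in \cite{AS,CK}. Our passage to $0/1$ matrices is a binary version of the encodings in \cite{PTV}. For polynomial time computations with semigroups when both $d$ and $n$ are fixed, see \cite{BW,KLRY}.

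Section \ref{background} collects the facts about local cohomology that we need. Section \ref{constructions} turns a computation into a matrix with at most one exceptional parameter. The three results above are proved in Section \ref{proofs}, and Section \ref{final} contains examples and questions.

\section{Exceptional Parameters and Local Cohomology}\label{background}

Our general references are \cite{BH,MS}. Homology is taken with coefficients in $\C$, and $L=\ker_\Z(A)$. Graded local duality reads
\begin{equation}\label{duality}
H^{n-k}_\m(S_A)_\gamma\;\cong\;\big(\Ext^k_P(S_A,P)_{-\gamma-A\one}\big)^* .
\end{equation}
Thus $S_A$ is Cohen--Macaulay exactly when $\Ext^k_P(S_A,P)=0$ for all $k>c$.

A \emph{Betti degree} is a vector $b$ with $\Tor_p^P(S_A,\C)_b\neq0$ for some $p$. Let $\delta(A)$ be the largest absolute value of a maximal minor of $A$.

\begin{lemma}\label{betti}
Every Betti degree has the form $Au$ with $u\in\N^n$ and $\sum_j u_j\leq n(d+1)c\,\delta(A)$. If $S_A$ has projective dimension $p>c$ and $\Tor_p^P(S_A,\C)_b\neq0$, then $b-A\one\in\E(A)$.
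\end{lemma}

\begin{proof}
By \cite[Theorem 4.7]{St}, an initial ideal of $I_A$ is generated in degree at most $(d+1)c\,\delta(A)$. The Taylor resolution and the semicontinuity of Betti numbers \cite[Theorem 8.29]{MS} give the first claim. Dualizing a minimal free resolution shows that $\Ext_P^p(S_A,P)$ has a minimal generator of degree $-b$. Now apply (\ref{duality}) and Theorem \ref{mmw}.
\end{proof}

We identify a face $G$ of the cone $\R_{\geq0}A$ with the set of columns that it contains. For $\gamma\in\Z A$, the \emph{Ishida complex} $\I(\gamma)$ has one basis vector, in cohomological degree $\dim G$, for each face $G$ with $\gamma\in\N A+\Z G$. Its differential is given by the incidence signs of the faces. By \cite[Theorem 6.2.5]{BH},
\[ H^i_\m(S_A)_\gamma\cong H^i(\I(\gamma)). \]
For a face $F$, let $\I_F(\gamma)$ be the subcomplex spanned by the faces $G\supseteq F$. It depends only on the class of $\gamma$ modulo $\Z F$.

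\begin{lemma}\label{criterion}
A vector $\beta\in\Q^d$ is exceptional if and only if there are a face $F$, an integer $i<d$, and a point $\gamma\in\Z A\cap\big(\beta+\sum_{a_j\in F}[0,1)\,a_j\big)$ such that $H^i(\I_F(\gamma))\neq0$.
\end{lemma}

\begin{proof}
Let $a_F$ be the sum of the columns in $F$. If a face $G$ does not contain $F$, some linear form that is nonnegative on $A$ vanishes on $G$ and is positive on $a_F$. Hence
\begin{equation}\label{limit}
\I(\gamma-ka_F)=\I_F(\gamma)\qquad\text{for } k\gg0 .
\end{equation}
Let $T$ be the set of degrees in Theorem \ref{mmw}. The Ext modules in (\ref{duality}) have finite filtrations whose quotients are shifts of rings $\C[\N F]$. So $T$ is a finite union of sets $\gamma-\N F$, and $\E(A)$ is the union of the corresponding spaces $\gamma+\C F$.

If $\beta$ lies in such a space, then (\ref{limit}) gives $H^i(\I_F(\gamma))\neq0$ for some $i<d$. Since $\gamma-\beta\in\Q F$, we can move $\gamma$ into the required region by an element of $\Z F$.

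Conversely, if $H^i(\I_F(\gamma))\neq0$ with $i<d$, then one of the sets $\gamma'-\N F'$ that make up $T$ contains $\gamma-ka_F$ for infinitely many $k$. Then $a_F\in\R F'$, so $F\subseteq F'$, and $\beta\in\gamma+\C F\subseteq\gamma'+\C F'\subseteq\E(A)$.
\end{proof}

The last lemma of this section lets us replace variables by monomials. Call a linear map $\iota:\Z^n\to\Z^{n'}$ a \emph{stretching} if $\iota(u)_k=\mu_k u_{\pi(k)}$ for a surjection $\pi:\{1,\dots,n'\}\to\{1,\dots,n\}$ and positive integers $\mu_k$, the \emph{multipliers}.

\begin{lemma}\label{stretch}
Let $\iota$ be a stretching and let $A'$ be a pointed matrix with $\ker_\Z(A')=\iota(L)$. Then $S_{A'}$ is Cohen--Macaulay if and only if $S_A$ is. If $v\in\Z^n$ and $H^i_\m(S_A)_{Av}\neq0$ for some $i<d$, then $A'\big(\iota(v+\one)-\one\big)\in\E(A')$.
\end{lemma}

\begin{proof}
Let $P'$ be the polynomial ring in $n'$ variables, and map $P\to P'$ by $\partial^u\mapsto\partial^{\iota(u)}$. The variables go to nonconstant monomials in disjoint sets of variables, so $P'$ is a free $P$-module with a monomial basis containing $1$. The map $\iota$ commutes with taking positive and negative parts. Therefore $I_{A'}=I_AP'$, and
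\[ \Ext^k_{P'}(S_{A'},P')\cong\Ext^k_P(S_A,P)\otimes_PP' . \]
Here an element of degree $Au$, tensored with $1$, has degree $A'\iota(u)$. Both toric ideals have codimension $c$. The two claims now follow from (\ref{duality}) and Theorem \ref{mmw}.
\end{proof}

\section{Construction of Exceptional Parameters from Computations}\label{constructions}

We pass from a computation to a simplicial complex, from the complex to a fan, and from the fan to a matrix.

\begin{definition}
A \textbf{program} on $m\geq1$ bits has a finite set $Q$ of states, which includes an initial state $q_0$ and two terminal states $\mathsf{acc}$ and $\mathsf{rej}$. Its configurations are the pairs $(q,x)\in Q\times\{0,1\}^m$. Each nonterminal state $q$ refers to one bit $x_i$ and is of one of two kinds.
\begin{enumerate}
\item A \emph{test} keeps $x$ and passes to a state determined by $x_i$.
\item An \emph{assignment} has a value $e\in\{0,1\}$ and a next state $q'$. If $x_i\neq e$, it changes $x_i$ and stays in $q$. If $x_i=e$, it keeps $x$ and passes to $q'$.
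\end{enumerate}
The program is \textbf{total} if it reaches a terminal state from every configuration. It \textbf{accepts} if it reaches $\mathsf{acc}$ from $(q_0,0)$.
\end{definition}

\begin{lemma}\label{programs}
Deciding whether a total program accepts is PSPACE-hard. This remains so if we require that no state passes to itself, that no two states pass to each other, and that $q_0$ does not pass to $\mathsf{acc}$.
\end{lemma}

\begin{proof}
Consider a deterministic Turing machine running in polynomial space, and an input word. Encode its configurations by $s$ bits, with $s$ polynomial in the length of the word. One step of the machine is computed by a Boolean circuit of polynomial size, and hence by a loop-free sequence of tests and assignments with auxiliary bits. We let this step fix halting configurations.

Our program first writes the initial configuration of the machine, and then repeats the following loop. If the stored configuration is accepting, pass to $\mathsf{acc}$. Otherwise perform one step, increase a counter of $s+1$ bits, and pass to $\mathsf{rej}$ if the counter overflows. This program accepts exactly when the machine does. From any configuration it halts or reaches the start of the loop, and each full pass through the loop increases the counter. So it is total.

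For the last sentence of the lemma, insert between each state and each of its successors two tests whose outcome is ignored.
\end{proof}

\begin{proposition}\label{complex}
From a program as in Lemma \ref{programs} one can compute in polynomial time the minimal nonfaces of a simplicial complex $\Delta$ such that $\tilde H_*(\Delta)\neq0$ if and only if the program accepts. All these nonfaces have at least two elements.
\end{proposition}

\begin{proof}
Put $V_0=Q$, put $V_i=\{i^0,i^1\}$ for $1\leq i\leq m$, and let $V$ be the disjoint union of these sets. Consider the product of the simplices with vertex sets $V_0,\dots,V_m$. Its vertices are the configurations, and its cells correspond to the subsets of $V$ that meet every $V_i$. Each step of the program changes one factor, so it is an edge of this product. Let $Y$ be the subcomplex formed by all the vertices and
\begin{itemize}
\item the edges that are steps of the program,
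\item the cubes $\{\mathsf{acc}\}\times[0,1]^m$ and $\{\mathsf{rej}\}\times[0,1]^m$,
\item one more edge, joining $(\mathsf{acc},0)$ to $(q_0,0)$.
\end{itemize}
The program is deterministic and total. So without the last edge, $Y$ consists of two cubes with trees attached. It follows that $Y$ is disconnected if the program accepts, and contractible if it does not.

For states $q\neq q'$, let $X_{qq'}$ be the set of $x$ such that $Y$ contains the edge from $(q,x)$ to $(q',x)$. By the conditions in Lemma \ref{programs}, $X_{qq'}$ is empty or is obtained by fixing some of the bits. Call the following subsets of $V$ \emph{forbidden}:
\begin{itemize}
\item any three states;
\item $\{q\}\cup V_i$, if $i\geq1$ and $q$ is a nonterminal state other than an assignment to $x_i$;
\item $\{q,q'\}\cup V_i$, if $i\geq1$ and $q\neq q'$;
\item $\{q,q'\}$, if $X_{qq'}=\emptyset$;
\item $\{q,q',i^e\}$, if $x_i\neq e$ for all $x\in X_{qq'}$.
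\end{itemize}
A subset of $V$ that meets every $V_i$ is a cell of $Y$ exactly when it contains no forbidden set.

Take a set $G=\{g_0,\dots,g_m\}$ of new vertices. Let $\Delta^+$ consist of the subsets of $V\cup G$ that contain no forbidden set and no pair $\{g_i,v\}$ with $v\in V_i$. (Auxiliary vertices are used in a similar way for bipartite independence complexes; see \cite{Ba}.) Then $G$ is a facet of $\Delta^+$. Let $\Delta$ be obtained by removing this one face. We have described $\Delta$ by polynomially many nonfaces, and we keep the minimal ones.

Let $Z_i$ consist of the faces of $\Delta^+$ disjoint from $V_i$. Any intersection of these subcomplexes that involves $Z_i$ is a cone with apex $g_i$. Hence their union $Z$ is acyclic. The faces of $\Delta^+$ outside $Z$ are exactly the cells of $Y$, and a cell of dimension $k$ is a face of dimension $k+m$. Up to signs, this identifies the chain complex of $(\Delta^+,Z)$ with the cellular chain complex of $Y$, shifted by $m$. Therefore
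\[ \tilde H_{k+m}(\Delta^+)\cong H_k(Y)\quad\text{for all } k. \]
If $F\subset V$ is a vertex of $Y$, the subcomplex of $\Delta^+$ induced on $F\cup G$ is the boundary of a cross-polytope, and it has $G$ as a facet. So the map $\tilde H_m(\Delta^+)\to H_m(\Delta^+,\Delta)=\C$ is onto. The long exact sequence of the pair now gives $\dim\tilde H_{k+m}(\Delta)=\dim\tilde H_k(Y)$ for all $k$.
\end{proof}

Next we place an arbitrary complex inside a fan. Let $\Sigma$ be a complete unimodular fan in $\R^N$. We also regard it as a simplicial $(N-1)$-sphere whose vertices are the primitive generators of its rays. A \emph{height function} for $\Sigma$ is a convex function $h:\R^N\to\R$ that takes positive integer values at the vertices and is linear on each cone, with distinct linear forms on distinct maximal cones. For such a function,
\begin{equation}\label{subadditive}
h(v+v')\leq h(v)+h(v'),
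\end{equation}
with equality exactly when $v$ and $v'$ lie in a common cone.

The \emph{stellar subdivision} at a face $\sigma$ with $|\sigma|\geq2$ introduces the vertex $v_\sigma=\sum_{v\in\sigma}v$. It is again a complete unimodular fan. Among the old faces, it removes exactly those that contain $\sigma$. We need explicit heights for it.

\begin{lemma}\label{heights}
If $h$ is a height function for $\Sigma$, then the stellar subdivision at $\sigma$ has a height function $h'$ with $h'(v)=2h(v)$ at the old vertices and $h'(v_\sigma)=2h(v_\sigma)-1$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $y_v$ be the function that is linear on the cones of $\Sigma$, equals $1$ at $v$, and vanishes at the other vertices. We claim that $h-y_v$ is convex. It suffices to find, for each maximal cone $\tau$, a linear form that agrees with $h-y_v$ on $\tau$ and is at most $h-y_v$ at every vertex.

Let $\ell_\tau$ be the linear form that agrees with $h$ on $\tau$. It is integral, and $h-\ell_\tau\geq1$ at the vertices outside $\tau$. If $v\notin\tau$, we take $\ell_\tau$. If $v\in\tau$, let $\tau'$ be the other maximal cone containing $\tau\setminus\{v\}$, and put $k=h(v)-\ell_{\tau'}(v)\geq1$. The form $(1-\frac1k)\ell_\tau+\frac1k\ell_{\tau'}$ is at most $h$ everywhere, equals $h$ on $\tau\setminus\{v\}$, and equals $h(v)-1$ at $v$. This proves the claim.

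Now define
\[ h'=h+\max_{v\in\sigma}\,(h-y_v)=2h-\min_{v\in\sigma}y_v . \]
This is a sum of two convex functions. Its domains of linearity are therefore the common domains of linearity of $h$ and $\min_{v\in\sigma}y_v$. These are the maximal cones of the stellar subdivision, and the values at the vertices are as stated.
\end{proof}

\begin{construction}\label{construction}
Let $\Delta$ be a simplicial complex with $N\geq2$ vertices and minimal nonfaces $\sigma_1,\dots,\sigma_r$, each of size at least two. Identify its vertex set with $W=\{e_1,\dots,e_N\}\subset\Z^N$. Start from the complete fan with vertices $e_1,\dots,e_N,-\sum e_i$, with height $1$ at each vertex.
\begin{enumerate}
\item Perform the stellar subdivisions at $\sigma_1,\dots,\sigma_r$. Call the result $\Sigma_1$, and let $W'$ be the set of its $r+1$ vertices outside $W$.
\item Perform the stellar subdivisions at all edges of $\Sigma_1$ that join $W$ to $W'$, in any order. Call the result $\Sigma$.
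\end{enumerate}
Within each step no subdivided face contains another, so each is still a face when its turn comes. Let $h$ be the height function for $\Sigma$ given by Lemma \ref{heights}. Define $A_\Delta$ to be the matrix with the following columns in $\Z^N\times\Z$:
\[ (0,2),\qquad(0,3),\qquad(v,2h(v))\ \text{ for each vertex } v \text{ of }\Sigma, \]
\[ (v,2h(v)+1)\ \text{ for each } v\in W'. \]
\end{construction}

There are at most $r+N(r+1)$ subdivisions, and each multiplies the largest coordinate or height by at most $2N$. So $A_\Delta$ is computed in polynomial time. Its last row is positive, and $\Z A_\Delta=\Z^{N+1}$.

\begin{theorem}\label{realize}
Let $A=A_\Delta$, so that $d=N+1$. For $i<d$, the module $H^i_\m(S_A)$ is concentrated in degree $(0,1)$ and is isomorphic to $\tilde H^{i-2}(\Delta)$. Thus $\E(A)=\emptyset$ if $\Delta$ is acyclic, and $\E(A)=\{(0,1)\}$ otherwise.
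\end{theorem}

\begin{proof}
Let $K$ be the subcomplex of $\Sigma$ induced on the vertices outside $W'$. We first describe its topology, working in the geometric realization of the simplicial sphere $\Sigma_1$.

The subcomplex of $\Sigma_1$ induced on $W$ is $\Delta$. Let $g:|\Sigma_1|\to[0,1]$ be linear on simplices, with $g=0$ on $W$ and $g=1$ on $W'$. Place the vertices introduced in step (2) at the midpoints of their edges. No edge of $\Sigma$ joins $W$ to $W'$, so $|K|=g^{-1}[0,\frac12]$. A point with $0<g<1$ lies on a unique segment that joins $g^{-1}(0)$ to $g^{-1}(1)$ inside a simplex. These segments give a deformation retraction of $|K|$ onto $|\Delta|$, and a homeomorphism
\[ g^{-1}(0,\tfrac12]\cong g^{-1}(\tfrac12)\times(0,\tfrac12]. \]
So the local homology of $|K|$ vanishes where $g=\frac12$. Where $g<\frac12$, it is that of $\R^{N-1}$. Hence the link of a nonempty face $\tau$ of $K$ has reduced homology only in degree $N-1-|\tau|$.

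By Hochster's formula \cite[Theorem 13.13]{MS}, the graded pieces of $H^j_\m(\C[K])$ are zero or of the form $\tilde H^{j-|\tau|-1}(\operatorname{link}_K\tau)$, where $\C[K]$ is the Stanley--Reisner ring and $\tau$ is the support of the degree. For $j<N$ only $\tau=\emptyset$ contributes. Thus
\begin{equation}\label{hochster}
H^j_\m(\C[K])\cong\tilde H^{j-1}(\Delta)\quad\text{for } j<N,
\end{equation}
concentrated in degree $0$.

Let $R$ be the semigroup ring of $\{(v,2k) : v\in\Z^N,\ k\in\Z,\ k\geq h(v)\}$. It is normal, hence Cohen--Macaulay \cite[Theorem 6.3.5]{BH}, and it has dimension $N+1$. Since $\Sigma$ is unimodular, $R$ is generated by the monomial $z$ of degree $(0,2)$ and the monomials $x_v$ of degree $(v,2h(v))$, where $v$ runs over the vertices. By (\ref{subadditive}), $R/zR$ is the Stanley--Reisner ring of $\Sigma$. So the ideal
\[ J=\langle z\rangle+\langle x_v : v\in W'\rangle\subset R \]
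satisfies $R/J\cong\C[K]$.

Let $t$ be the monomial of degree $(0,1)$, so that $t^2=z$. The columns of $A$ correspond to the generators of $R$ and to $t$ times the generators of $J$. Separating monomials by the parity of the last coordinate gives
\[ S_A=R\oplus tJ \]
as graded $R$-modules. As $S_A$ is finite over $R$, its local cohomology can be computed over $R$. For $i\leq N$ we have $H^{i-1}_\m(R)=H^i_\m(R)=0$, and therefore
\[ H^i_\m(S_A)\cong t\,H^i_\m(J)\cong t\,H^{i-1}_\m(\C[K]). \]
With (\ref{hochster}), this proves the first claim. A complex on $N$ vertices has no reduced cohomology above degree $N-2$, so all of $\tilde H^*(\Delta)$ occurs. Theorem \ref{mmw} gives the second claim.
\end{proof}

The matrix $A_\Delta$ is not homogeneous, and its entries are large. One stretching removes both defects.

\begin{lemma}\label{zeroone}
Given a matrix $A$ with a positive row, one can compute in polynomial time a stretching $\iota$ and a homogeneous $0/1$ matrix $A'$ of full row rank with $\ker_\Z(A')=\iota(L)$.
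\end{lemma}

\begin{proof}
Let $w$ be the positive row, and let $l$ be minimal with $|a_{ij}|<2^l$ for all $i,j$. For each $j$ define $k_j\geq l$ by $2^{k_j}\leq2^lw_j<2^{k_j+1}$. Attach to the coordinate $j$ the multipliers
\[ 1,\ 1,\ 2,\ 4,\ \dots,\ 2^{k_j-1},\ 2^lw_j-2^{k_j}, \]
omitting the last if it is zero. This defines a stretching $\iota_0:\Z^n\to\Z^s$, with $s$ polynomial in the size of $A$. The multipliers attached to $j$ add up to $2^lw_j$, so every vector of $\iota_0(L)$ has coordinate sum zero.

In each list, every multiplier after the first is the sum of a subsequence of the earlier ones. Each $|a_{ij}|$ is also the sum of a subsequence of the $j$th list. Hence $\iota_0(L)$ is the set of integer solutions of an explicit system of at most $s+d$ equations of the form
\begin{equation}\label{sums}
\sum_{k\in U}y_k=\sum_{k\in U'}y_k .
\end{equation}
Take a second set of unknowns $y'_1,\dots,y'_s$, and consider the equations
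\[ \sum_k y'_k=0,\qquad y_j+\sum_{k\neq j}y'_k=0\quad(1\leq j\leq s),\qquad\sum_{k\in U}y_k+\sum_{k\notin U'}y'_k=0, \]
with one equation of the last kind for each equation (\ref{sums}). All coefficients are $0$ or $1$. The integer solutions are the pairs with $y=y'\in\iota_0(L)$. They form the lattice $\iota(L)$ for the stretching $\iota=(\iota_0,\iota_0)$. The vector $\one$ is orthogonal to this lattice, so it lies in the row space of the system. Extend $\one$ to a basis of that space using rows of the system, and let $A'$ be the resulting matrix.
\end{proof}

\section{The Complexity of Rank Jumps}\label{proofs}

\begin{theorem}\label{complete}
The following problems about a homogeneous matrix $A$ are PSPACE-complete.
\begin{enumerate}
\item Given $A$ and $\beta\in\Q^d$, is $\rank(H_A(\beta))>\vol(A)$?
\item Given $A$, is $\E(A)$ empty? Equivalently, is $S_A$ Cohen--Macaulay?
\end{enumerate}
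They remain PSPACE-complete when $A$ is a $0/1$ matrix and $\beta\in\Z A$.
\end{theorem}

\begin{proof}
We begin with hardness. From a program as in Lemma \ref{programs}, compute the complex $\Delta$ of Proposition \ref{complex} and the matrix $A_\Delta$. Then compute $\iota$ and $A'$ from $A_\Delta$ by Lemma \ref{zeroone}. Let $v$ be the vector with entry $1$ at the column $(0,3)$, entry $-1$ at the column $(0,2)$, and zeros elsewhere. Thus $A_\Delta v=(0,1)$. Put
\[ \beta'=A'\big(\iota(v+\one)-\one\big). \]
All of this takes polynomial time.

If the program accepts, then $\Delta$ is not acyclic, and $\beta'\in\E(A')$ by Theorem \ref{realize} and Lemma \ref{stretch}. If it does not accept, the same two results show that $S_{A'}$ is Cohen--Macaulay, so $\E(A')=\emptyset$. Since PSPACE is closed under complement, both problems are PSPACE-hard, in the restricted form stated.

To solve (1) in polynomial space, run through the faces $F$ and the points $\gamma$ of Lemma \ref{criterion}. Each has a description of polynomial size. The differentials of $\I_F(\gamma)$ can be viewed as matrices with entries $0,\pm1$, whose rows and columns are indexed by the subsets of $\{1,\dots,n\}$. Any one entry can be computed in polynomial space. Indeed, faces are recognized by linear programming. The condition $\gamma\in\N A+\Z G$ is an integer feasibility problem, and so lies in NP. Incidence signs are signs of determinants, once each face is oriented by its lexicographically first basis.

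The rank of an $M\times M$ matrix with entries $0,\pm1$ is computable by uniform circuits of depth polynomial in $\log M$ \cite{Mu}, and therefore in working space polynomial in $\log M$. We run this algorithm with $M=2^n$, recomputing each entry when it is needed. This gives the dimension of $H^i(\I_F(\gamma))$ in polynomial space.

Finally, if $\E(A)\neq\emptyset$, then by Lemma \ref{betti} it contains an integer point whose size has an explicit polynomial bound. So (2) is solved by applying (1) to all such points in turn.
\end{proof}

\begin{corollary}\label{noformula}
Unless $\mathrm{PP}=\mathrm{PSPACE}$, the function $(A,\beta)\mapsto\rank(H_A(\beta))$ is not in GapP. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither the Cohen--Macaulay property of toric ideals nor its failure has certificates checkable in polynomial time.
\end{corollary}

\begin{proof}
For homogeneous $A$, the volume is the sum of $|\det A_\sigma|/[\Z^d:\Z A]$ over the maximal simplices $\sigma$ of the regular triangulation with heights $\epsilon,\epsilon^2,\dots,\epsilon^n$, for infinitesimal $\epsilon>0$. Whether a given $\sigma$ occurs is read off in polynomial time from the signs of the entries of $A_\sigma^{-1}A$. So the volume lies in GapP.

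If the rank did too, so would the difference of the two. Deciding whether a GapP function is positive is a problem in PP \cite{FFK}. Theorem \ref{complete} would then give $\mathrm{PSPACE}\subseteq\mathrm{PP}$, and the reverse inclusion always holds. The second statement follows directly from Theorem \ref{complete}.
\end{proof}

For bounded codimension we use the following result on parametric integer programming. The number of inequalities in it is not restricted.

\begin{theorem}[Kannan \cite{K}; see also \cite{ES}]\label{kannan}
Fix $k$ and $l$. Given a rational polyhedron $\Pi\subseteq\R^k$, integer matrices $E,E'$ and an integer vector $f$, one can decide in polynomial time whether for every $z\in\Pi\cap\Z^k$ there is $y\in\Z^l$ with $Ez+E'y\leq f$.
\end{theorem}

\begin{theorem}\label{fixedcodim}
Fix $c$. There is a polynomial time algorithm that, given a homogeneous matrix $A$ with $n-d=c$, computes the depth of $S_A$, and returns an exceptional parameter $\beta\in\Z A$ if $\E(A)\neq\emptyset$.
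\end{theorem}

\begin{proof}
We may assume $c\geq1$. By Lemma \ref{betti} and the Auslander--Buchsbaum formula, it suffices to find the projective dimension $p$ of $S_A$ and one degree $b$ with $\Tor^P_p(S_A,\C)_b\neq0$. Compute an $n\times c$ matrix $B$ whose columns are a basis of $L$.

The \emph{fiber} of $b\in\N A$ is $\{u\in\N^n:Au=b\}$. Let $\Delta_b$ be the simplicial complex generated by the supports of its elements. Then \cite[Theorem 9.2]{MS}
\[ \Tor^P_i(S_A,\C)_b\cong\tilde H_{i-1}(\Delta_b). \]
As observed in \cite{PS}, $\Delta_b$ has at most $r=2^c$ facets. Indeed, if two elements of the fiber are congruent modulo $2L$, their midpoint lies in the fiber, and its support contains both of theirs.

For $z=(z_1,\dots,z_r)\in(\Z^c)^r$ with $z_1=0$, define
\[ M(z)=\max_k Bz_k,\qquad u_k(z)=M(z)-Bz_k,\qquad b(z)=A\,M(z), \]
where the maximum is taken coordinatewise. Each $u_k(z)$ lies in the fiber of $b(z)$. Call $z$ \emph{complete} if the supports of $u_1(z),\dots,u_r(z)$ generate $\Delta_{b(z)}$.

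Every Betti degree $b$ equals $b(z)$ for a complete $z$. To see this, choose $u_1,\dots,u_r$ in the fiber, with repetitions allowed, whose supports are the facets of $\Delta_b$. Write $u_k=u_1-Bz_k$. Since $\Delta_b$ is not a cone, the coordinatewise minimum of the $u_k$ is zero. This says that $u_1=M(z)$. Moreover, all elements of the fiber have the same coordinate sum, because $A$ is homogeneous. So Lemma \ref{betti} and Cramer's rule place $z$ in an explicit box whose bounds have polynomial size.

The hyperplanes $(Bz_k-Bz_l)_j=0$ divide the space of all real $z$, which has fixed dimension, into polynomially many relatively open cones. These can be listed in polynomial time. Fix one of them. On it, $M(z)$ is a linear function of $z$, and the support $\sigma_k$ of $u_k(z)$ is constant. The homology of the complex generated by $\sigma_1,\dots,\sigma_r$ is that of its nerve, which has at most $r$ vertices. It is therefore computable in polynomial time.

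An integer point $z$ of the cone fails to be complete exactly when some $y\in\Z^c$ satisfies
\[ M(z)-By\geq0,\qquad\sum_{j\notin\sigma_k}\big(M(z)-By\big)_j\geq1\quad(k=1,\dots,r). \]
These inequalities are linear in $(z,y)$. The integer points of the cone are those of a closed polyhedron, obtained by replacing each strict inequality $>0$ by $\geq1$. So Theorem \ref{kannan} decides in polynomial time whether the cone contains a complete point in a given box. If it does, bisecting the box one coordinate at a time finds such a point.

Among the cones that contain a complete point in our original box, choose one whose complex has nonzero reduced homology in the largest possible degree. That degree is $p-1$, and the complete point $z$ found in this cone gives the required $b=b(z)$.
\end{proof}

\section{Examples and Final Remarks}\label{final}

\begin{example}
Let $\Delta$ consist of two points. In Construction \ref{construction} we get $W'=\{(1,1),(-1,-1)\}$, and the vertices of $\Sigma$ in cyclic order are
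\[ (1,0),\ (2,1),\ (1,1),\ (1,2),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1). \]
The proof of Theorem \ref{realize} applies to any height function, and we may use the smaller values $2,2,1,2,2,3,2,3$. They give
\[ A=\left(\begin{array}{rrrrrrrrrrrr}
0&0&1&2&1&1&0&-1&-1&0&1&-1\\
0&0&0&1&1&2&1&0&-1&-1&1&-1\\
2&3&4&4&2&4&4&6&4&6&3&5
\end{array}\right). \]
Here $K$ is a union of two disjoint paths, and $\E(A)=\{(0,0,1)\}$. The Ishida complex at this point is spanned by the two rays over $W'$, the four facets that contain them, and the whole cone. Its cohomology is $\C$ in degree $2$, as the theorem predicts.
\end{example}

\begin{example}
Let $c=2$, and suppose that the rows of $B=(B_1,B_2)$ meet all four open quadrants. The last syzygies of $S_A$ come from unit squares \cite{PS}. For $z=(0,e_1,e_2,e_1+e_2)$ we have $M(z)=(B_1)_++(B_2)_+$, so Lemma \ref{betti} gives the parameter
\[ A\big((B_1)_++(B_2)_+-\one\big). \]
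This is a point of the affine space of exceptional parameters constructed in \cite{M}.
\end{example}

Hardness requires the dimension to grow, as well as the codimension, unless the polynomial hierarchy equals PSPACE. For fixed $d$ the cone has polynomially many faces, so one can guess a degree $\gamma$ and compute its Ishida complex with an NP oracle. Both problems of Theorem \ref{complete} then lie in the second level of the polynomial hierarchy.

Two questions are left open here. Theorem \ref{fixedcodim} finds one exceptional parameter, but it does not test a given one. We do not know whether problem (1) can be solved in polynomial time in fixed codimension. Also, the exponent in our running time depends on $c$, and it would be interesting to know whether this can be avoided.

\end{document}
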